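# The optimal spectral lower bound for the quantum chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wocjan, Elphick and Darbari proved that Hoffman's eigenvalue-sum bound holds for the quantum chromatic number. Coutinho and Higino recently showed that this bound, even with optimal edge weights, equals the ceiling of the Lovász number of the complement. We show that Hoffman's inequality is one member of a family of inequalities indexed by the $c$-colourable weighted graphs. The whole family holds for quantum $c$-colourings, also in the commuting-operator model. Moreover, the family is complete: every spectrum that satisfies it is the spectrum of a classically $c$-colourable weighted graph. This determines the best possible lower bound on the quantum chromatic number in terms of the spectrum of a weighted adjacency matrix. We give applications to Kneser graphs and strongly regular graphs, and extend a subfamily of the inequalities to the projective rank.

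## 1. Introduction

Let $G$ be a graph on $n$ vertices with at least one edge. A *weighted adjacency matrix* of $G$ is a Hermitian matrix $A$ with $A_{vw}=0$ unless $vw$ is an edge. Its eigenvalues are $\mu_1\ge\dots\ge\mu_n$, of which $n^+$ are positive and $n^-$ are negative. We write $[m]=\{1,\dots,m\}$. All projections are orthogonal.

A *quantum $c$-colouring* of $G$ is a family of projections $p_{v,k}\in\mathbb C^{d\times d}$, for some $d$, such that
$$
\sum_{k=1}^c p_{v,k}=1\quad(v\in V(G)),\qquad p_{v,k}\,p_{w,k}=0\quad(vw\in E(G),\ k\in[c]). \tag{1}
$$
The least such $c$ is $\chi_q(G)$. Allowing projections in any unital C\*-algebra with a tracial state gives the commuting-operator chromatic number $\chi_{qc}(G)$ [16]. Thus $\chi_{qc}\le\chi_q\le\chi$.

### 1.1 Previous results

For $A\neq0$, let $\kappa(A)$ be the least $\kappa$ with $\mu_1+\sum_{i=1}^{\kappa}\mu_{n+1-i}\le0$. Hoffman [11] proved $\chi\ge1+\kappa$. The main theorem of Wocjan, Elphick and Darbari [18] is
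$$
\chi_q(G)\ge1+\kappa(A). \tag{2}
$$
They also extended a bound of Haemers. If $G$ is connected, $\mu_2>0$, and $\mu_n$ has multiplicity $g$, then
$$
\chi_q(G)\ge1+\min\{g,\ |\mu_n|/\mu_2\}. \tag{3}
$$
Other known bounds include the inertial bound of Elphick and Wocjan [8],
$$
\chi_q(G)\ge1+\max\{n^+/n^-,\ n^-/n^+\}, \tag{4}
$$
and the $p$-energy bounds of Elphick, Tang and Zhang [6].

The strongest known form of (2) is due to Coutinho and Higino [5]. Completing work of de Carli Silva, Coutinho and Grandsire [4], they proved
$$
\max_A\,(1+\kappa(A))=\lceil\vartheta(\overline G)\rceil, \tag{5}
$$
where the maximum is over real weighted adjacency matrices. So no choice of real weights takes (2) beyond the Lovász bound.

### 1.2 New results

Call a Hermitian matrix $X$ *$c$-partite* if there are projections $P_1,\dots,P_c$, possibly zero, with $\sum_kP_k=I$ and $P_kXP_k=0$ for all $k$. Equivalently, $X$ is cospectral with a weighted adjacency matrix of a $c$-colourable graph. This is a property of the spectrum of $X$ alone.

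For real $x\in[1,n]$, let $\mu(x)$ be the piecewise linear interpolation of $i\mapsto\mu_i$. Let $T(n,c)$ be the Turán graph, the complete $c$-partite graph on $n$ vertices whose part sizes differ by at most one.

**Theorem 1.** *Let $c\ge2$, and let $A$ be a Hermitian matrix of trace zero with eigenvalues $\mu_1\ge\dots\ge\mu_n$. The following are equivalent.*

**(a)** *$A\otimes I_d$ is $c$-partite for some $d\ge1$.*

**(b)** *For every $1\le t<n$ and every $c$-partite matrix $H$ of order $t$ with eigenvalues $\theta_1\ge\dots\ge\theta_t\ge-(n-t)/c$,*
$$
\sum_{j=1}^t\mu\Big(j+\frac{c-1}{c}(n-t)-\theta_j\Big)\le0. \tag{6}
$$

**(c)** *$A$ is cospectral with a real weighted adjacency matrix of $T(n,c)$.*

In (6), the eigenvalues of the test matrix $H$ select the positions at which the spectrum of $A$ is read. We check in Section 3 that these positions lie in $[1,n]$.

**Theorem 2.** *If $\chi_{qc}(G)\le c$, and in particular if $\chi_q(G)\le c$, then every weighted adjacency matrix of $G$ satisfies* (a), (b) *and* (c).

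Inequality (2) is the single case of (6) in which $H$ is $(n-c)/c$ times the adjacency matrix of $K_c$. Let $\sigma(A)$ be the least $c\ge2$ for which all the inequalities (6) hold.

**Corollary 3.** *For every nonzero weighted adjacency matrix $A$ of $G$,*
$$
1+\kappa(A)\le\sigma(A)\le\chi_{qc}(G)\le\chi_q(G).
$$
*Moreover, there is a graph $G'$ with a real weighted adjacency matrix cospectral with $A$ such that*
$$
\chi_{qc}(G')=\chi_q(G')=\chi(G')=\sigma(A).
$$

This has three consequences.

* **Optimality.** Among lower bounds for $\chi_q$ that depend only on the spectrum and hold for all real edge weights, $\sigma$ is the largest, at every spectrum. We make no claim about bounds that require nonnegative or $0/1$ entries.
* **Transfer.** Every lower bound of this kind for $\chi$ is automatically a lower bound for $\chi_q$ and $\chi_{qc}$. Such transfers were previously proved one bound at a time.
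* **Improvement on (5).** We have $\lceil\vartheta(\overline G)\rceil\le\max_A\sigma(A)\le\chi_{qc}(G)$, and the first gap can be arbitrarily large. Section 5 gives two infinite families in which $\sigma$ of the *unweighted* adjacency matrix exceeds the ceilings of all of (2)–(5).

Part of the family (6) also holds for the *projective rank* $\xi_f(G)$. This is the infimum of $d/r$ over all assignments of rank-$r$ projections $p_v\in\mathbb C^{d\times d}$ to the vertices with $p_vp_w=0$ on edges. It is at most $\chi_q$, the fractional chromatic number, and the orthogonal rank [15].

**Theorem 4.** *Let $A\ne0$ be a weighted adjacency matrix of $G$. Let $\beta_1\ge\beta_2\ge\cdots$ be the absolute values of its negative eigenvalues, followed by zeros. For every integer $1\le m\le n^+$,*
$$
\mu_1+\dots+\mu_m\le\int_0^{(\xi_f(G)-1)m}\beta_{\lceil y\rceil}\,dy. \tag{7}
$$

For real $A$ and $m=1$, this follows from [5], where it is proved with $\vartheta(\overline G)$ in place of $\xi_f(G)$. For general $m$ that replacement is false. The case $m=n^+$ gives (4) for $\xi_f$, as conjectured in [17], and hence for the fractional chromatic number, as conjectured in [7].

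## 2. Tools

### 2.1 Two cited theorems

For decreasing vectors $\alpha^1,\dots,\alpha^c\in\mathbb R^N$, let $\operatorname{Horn}(\alpha^1,\dots,\alpha^c)$ be the set of decreasingly ordered spectra of sums $X_1+\dots+X_c$, where $X_k$ is Hermitian with spectrum $\alpha^k$. For $S=\{i_1<\dots<i_t\}\subseteq[N]$, put
$$
\lambda(S)=(i_t-t,\ \dots,\ i_2-2,\ i_1-1).
$$
A tuple $(S;J_1,\dots,J_c)$ of $t$-subsets of $[N]$ is a *Horn tuple* if $\lambda(S)\in\operatorname{Horn}(\lambda(J_1),\dots,\lambda(J_c))$.

We use the solution of Horn's problem in its recursive form.

**Theorem A** (Klyachko [12], Knutson–Tao [13]; see [10, §10] for several summands and for real matrices). *A decreasing vector $\gamma\in\mathbb R^N$ lies in $\operatorname{Horn}(\alpha^1,\dots,\alpha^c)$ if and only if $\sum_i\gamma_i=\sum_{k,i}\alpha^k_i$ and*
$$
\sum_{i\in S}\gamma_i\le\sum_{k=1}^c\sum_{j\in J_k}\alpha^k_j
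$$
*for every Horn tuple of $t$-subsets with $1\le t<N$. In that case the matrices $X_k$ can be chosen real symmetric.*

The second theorem is needed only for $\chi_{qc}$. A self-adjoint element $x$ of a II$_1$ factor has a nonincreasing eigenvalue function on $[0,1]$, whose distribution is the spectral distribution of $x$ under the normalized trace. Let $e_N(x)\in\mathbb R^N$ list the averages of this function over the intervals $[(i-1)/N,i/N]$.

**Theorem B** (Bercovici, Collins, Dykema, Li and Timotin [1, Theorem 0.2]). *For self-adjoint $x,y$ in a II$_1$ factor and every $N\geq1$,*
$$
e_N(x+y)\in\operatorname{Horn}(e_N(x),e_N(y)).
$$

Theorem B extends to any number of summands by induction, since Hermitian matrices with the same spectrum are unitarily similar.

### 2.2 Three lemmas

Say that a Hermitian matrix $M$ of order $t_1+\dots+t_c$ has *type* $(t_k,s_k)_{k\in[c]}$ if it is unitarily similar to a block matrix with diagonal blocks $s_1I_{t_1},\dots,s_cI_{t_c}$. We allow $t_k=0$. Thus a matrix is $c$-partite exactly when it has a type with all $s_k=0$.

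The first lemma is standard. For earlier applications of Horn's problem to block matrices and sums of projections, see [2, 9].

**Lemma 5.** *Let $M\succeq0$ have order $\sum_kt_k$, and let all $s_k\ge0$. Then $M$ has type $(t_k,s_k)_k$ if and only if $M=\sum_ks_kQ_k$ for some projections $Q_k$ of rank $t_k$. If the $Q_k$ are real, the block matrix can be taken real.*

*Proof.* Suppose $M=\sum_ks_kQ_k$. Write $Q_k=V_kV_k^*$ with $V_k^*V_k=I_{t_k}$. The matrix $W=[\sqrt{s_1}V_1\mid\dots\mid\sqrt{s_c}V_c]$ is square. Hence $M=WW^*$ is unitarily similar to $W^*W$, whose diagonal blocks are $s_kI_{t_k}$. If the $Q_k$ are real, take the $V_k$ real.

Conversely, suppose that $P_k$ are projections of rank $t_k$ with $\sum_kP_k=I$ and $P_kMP_k=s_kP_k$. Then $M=\sum_kM^{1/2}P_kM^{1/2}$, and the $k$th summand is cospectral with $P_kMP_k=s_kP_k$. ∎

**Lemma 6.** *If $X$ is $c$-partite of order $m$ and $c$ divides $D$, then $X\otimes I_D$ has type $(mD/c,\,0)_{k\in[c]}$.*

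*Proof.* Identify $X\otimes I_D$ with the direct sum of $D$ copies of $X$. If $P_1,\dots,P_c$ are the projections for $X$, use $P_k'=P_{k+1}\oplus\dots\oplus P_{k+D}$, with indices modulo $c$. ∎

The next lemma is what lets us remove the dimension $d$ even when $c$ does not divide $n$.

**Lemma 7 (equalization).** *Let $M_0$ have type $(t_k,s_k)_{k\in[c]}$, and let $\bar s=\frac1c\sum_ks_k$. Suppose that $t_k\ge t_l$ whenever $s_k<\bar s<s_l$. Then there is a matrix $M\succeq M_0$ of type $(t_k,\bar s)_{k\in[c]}$.*

*Proof.* We use induction on the number of indices $k$ with $s_k\ne\bar s$. If there are none, take $M=M_0$. Otherwise choose $k,l$ with $s_k<\bar s<s_l$, and put $\delta=\min\{\bar s-s_k,\ s_l-\bar s\}$. In a suitable orthonormal basis, the principal submatrix on blocks $k$ and $l$ is
$$
\begin{pmatrix}s_kI_{t_k}&Y\\Y^*&s_lI_{t_l}\end{pmatrix},\qquad t_k\ge t_l.
$$
By the singular value decomposition of $Y$, this is unitarily similar to a direct sum of $t_l$ matrices of order two with diagonal $(s_k,s_l)$, and $t_k-t_l$ matrices of order one with entry $s_k$.

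In a summand of order two, rotating the basis through a right angle exchanges the diagonal entries. By continuity and invariance of the trace, some intermediate rotation gives the diagonal $(s_k+\delta,\ s_l-\delta)$. Perform this change of basis in each summand of order two. Then add $\delta$ to each summand of order one, which adds a positive semidefinite matrix to $M_0$.

There are no entries between different summands. So, after regrouping the basis vectors, the two diagonal blocks are $(s_k+\delta)I_{t_k}$ and $(s_l-\delta)I_{t_l}$. The other diagonal blocks are unchanged.

The mean $\bar s$ is unchanged and no value has crossed it, so the hypothesis still holds. At least one more value now equals $\bar s$, and induction completes the proof. ∎

## 3. Proof of Theorem 1

Let $H$ be as in (b), and put
$$
s=n-t,\qquad M=\frac scI+H\succeq0,\qquad x_j=\frac{c-1}{c}s-\theta_j. \tag{8}
$$
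Then $x_1\le\dots\le x_t$ are the eigenvalues of $sI-M$. By Lemma 5, $M$ is $s/c$ times a sum of $c$ projections, so $0\preceq M\preceq sI$. Hence $0\le x_j\le s$, and the positions $j+x_j$ in (6) lie in $[1,n]$.

The implication (c)⇒(a) is immediate, with $d=1$.

### (a) implies (b)

**Reduction to rational $\theta_j$.** Let $H$ have type $(t_k,0)_k$. By Lemma 5 and Theorem A, the spectra of positive semidefinite matrices of type $(t_k,s/c)_k$ form a polyhedron defined by finitely many rational linear constraints. Its rational points are dense in it, and the left side of (6) is continuous in $\theta$. We may therefore assume that all $x_j$ are rational.

**Construction of a Horn tuple.** Choose a positive multiple $D$ of $cd$ such that every $Dx_j$ is an integer. Put $N=nD$ and $T=tD$, and define
$$
S=\{D(j-1+x_j)+u:\ j\in[t],\ u\in[D]\},
$$
$$
J=\{1,\dots,T/c\}\ \cup\ \{N/c+1,\ \dots,\ N/c+T-T/c\}.
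$$
Both are $T$-subsets of $[N]$; for $S$ this uses $0\le x_1\le\dots\le x_t\le s$.

The entries of $\lambda(S)$ are the numbers $Dx_j$, each repeated $D$ times. The vector $\lambda(J)$ has $T/c$ entries equal to $0$, and its other entries equal $Ds/c$.

By Lemma 6 applied to $H$, and then Lemma 5, we have $M\otimes I_D=\frac sc\sum_kQ_k$ with projections $Q_k$ of rank $T/c$. Therefore
$$
D\,(sI-M)\otimes I_D=\sum_{k=1}^c\frac{Ds}{c}\,(I-Q_k).
$$
The left side has spectrum $\lambda(S)$, and each summand on the right has spectrum $\lambda(J)$. So $(S;J,\dots,J)$ is a Horn tuple.

**The inequality.** Choose $\varepsilon>0$ with $I+\varepsilon A\succeq0$. By (a) and Lemmas 6 and 5, the matrix $(I+\varepsilon A)\otimes I_D$ is a sum of $c$ projections of rank $N/c$. Its $i$th largest eigenvalue is $1+\varepsilon\mu_{\lceil i/D\rceil}$. Theorem A gives
$$
T+\varepsilon\sum_{i\in S}\mu_{\lceil i/D\rceil}\ \le\ c\,\big|J\cap[N/c]\big|=T. \tag{9}
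$$
Fix $j$ and write $j+x_j=h+f$, with $h$ an integer and $0\le f<1$. Of the $D$ elements $i=D(j-1+x_j)+u$ of $S$, exactly $D(1-f)$ have $\lceil i/D\rceil=h$. The other $Df$ have $\lceil i/D\rceil=h+1$. Together they contribute $D\mu(j+x_j)$ to the sum in (9). This proves (6).

### (b) implies (c)

Let $n_1,\dots,n_c$ be the part sizes of $T(n,c)$. Choose $\varepsilon>0$ with $\varepsilon\sum_i|\mu_i|\le1$.

It suffices to show that $I+\varepsilon A$ is cospectral with a sum of real projections of ranks $n_1,\dots,n_c$. Indeed, Lemma 5 then gives a real symmetric matrix $B$ with diagonal blocks $I_{n_k}$ that is cospectral with $I+\varepsilon A$. The matrix $(B-I)/\varepsilon$ is then as required in (c).

We verify the conditions of Theorem A. The traces agree because $\operatorname{tr}A=0$. Let $(S;J_1,\dots,J_c)$ be a Horn tuple of $t$-subsets of $[n]$, where $t<n$ and $S=\{i_1<\dots<i_t\}$. Put $t_k=|J_k\cap[n_k]|$. We must prove
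$$
t+\varepsilon\sum_{j=1}^t\mu_{i_j}\le\sum_{k=1}^ct_k. \tag{10}
$$
The identity $I_n$ is a sum of projections of ranks $n_k$, so Theorem A gives $t\le\sum_kt_k$. If this inequality is strict, then (10) follows from the choice of $\varepsilon$.

Assume therefore that $\sum_kt_k=t$. Put $s_k=n_k-t_k\ge0$ and $s=\sum_ks_k=n-t$. By the definition of a Horn tuple, there are Hermitian matrices $L=L_1+\dots+L_c$ of order $t$, where $L$ has spectrum $\lambda(S)$ and $L_k$ has spectrum $\lambda(J_k)$. In particular $L_k\succeq0$.

For $a>t_k$, the $a$th smallest element of $J_k$ is at least $n_k+a-t_k$. So the $a$th smallest eigenvalue of $L_k$ is at least $s_k$. Let $Q_k$ be the projection onto the span of $t_k$ orthonormal eigenvectors for the $t_k$ smallest eigenvalues of $L_k$. Then $L_k\succeq s_k(I-Q_k)$. Summing over $k$ gives
$$
L\succeq sI-M_0,\qquad\text{where }M_0=\sum_ks_kQ_k\succeq0.
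$$
By Lemma 5, $M_0$ has type $(t_k,s_k)_k$. The $s_k$ are integers and the $n_k$ differ by at most one. Hence $s_k<s_l$ implies
$$
t_k-t_l=(n_k-n_l)+(s_l-s_k)\ge-1+1=0.
$$
So Lemma 7 gives a matrix $M\succeq M_0$ of type $(t_k,s/c)_k$.

The matrix $H=M-\frac scI$ is $c$-partite and its eigenvalues are at least $-s/c$. Thus (b) applies to it. Define $x_j$ by (8). Since $L\succeq sI-M$, comparing $j$th smallest eigenvalues gives $i_j-j\ge x_j$. The function $\mu(\cdot)$ is nonincreasing, so
$$
\sum_{j=1}^t\mu_{i_j}\le\sum_{j=1}^t\mu(j+x_j)\le0.
$$
This proves (10), and with it Theorem 1. ∎

## 4. Quantum colourings

**Proof of Theorem 2.** By Theorem 1, it suffices to prove (a).

First suppose $\chi_q(G)\le c$, and take matrices satisfying (1). As in [8, 18], put $P_k=\bigoplus_vp_{v,k}$. These projections sum to $I$, and the $(v,w)$ block of $P_k(A\otimes I_d)P_k$ is $A_{vw}p_{v,k}p_{w,k}=0$. So (a) holds.

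Now suppose only that $\chi_{qc}(G)\le c$. Take projections satisfying (1) in a unital C\*-algebra with a tracial state. The tracial states form a nonempty compact convex set, and the GNS representation of an extreme one generates a finite factor. After tensoring with a II$_1$ factor, we may assume that the $p_{v,k}$ lie in a II$_1$ factor $\mathcal N$.

Replace $\mathcal N$ by $M_c(\mathcal N)$ and $p_{v,k}$ by $\operatorname{diag}(p_{v,k+1},\dots,p_{v,k+c})$, with indices modulo $c$. Then (1) still holds, and every $p_{v,k}$ has normalized trace $1/c$.

Choose $\varepsilon>0$ with $I+\varepsilon A\succeq0$. In the II$_1$ factor $M_n(\mathcal N)$, put
$$
P_k=\bigoplus_vp_{v,k},\qquad B=(I+\varepsilon A)\otimes1.
$$
As above, $P_kBP_k=P_k$, so $B^{1/2}P_k$ is a partial isometry. Hence $R_k=B^{1/2}P_kB^{1/2}$ is a projection of normalized trace $1/c$, and $\sum_kR_k=B$.

Apply Theorem B with $N=nc$. The vector $e_N(R_k)$ consists of $n$ ones followed by zeros, and $e_N(B)$ is the spectrum of $(I+\varepsilon A)\otimes I_c$. So this matrix is a sum of $c$ projections of rank $n$. By Lemma 5 it has type $(n,1)_{k\in[c]}$. Thus $A\otimes I_c$ is $c$-partite. ∎

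Disjoint unions of cliques give a useful explicit subfamily of (6).

**Corollary 8.** *Suppose $A$ satisfies the conditions of Theorem 1. Let $a\ge0$, $b\ge1$ and $2\le r\le c$ be integers with $ca+rb\le n$. Then*
$$
\sum_{j=1}^{b}\mu\Big(j+(r-1)a+\frac{c-r}{c}(n-rb)\Big)+\sum_{i=1}^{(r-1)b}\mu_{n+1-a-i}\le0. \tag{11}
$$
*The same holds for the eigenvalues of $-A$.*

*Proof.* If $rb=n$, then $a=0$ and the left side is $\operatorname{tr}A=0$. Otherwise put $y=(n-rb)/c-a\ge0$. Let $H$ be $y$ times the adjacency matrix of $b$ disjoint copies of $K_r$. Its eigenvalues are $(r-1)y$ with multiplicity $b$, and $-y\ge-(n-rb)/c$ with multiplicity $(r-1)b$. Substituting in (6) gives (11). Finally, condition (a) is invariant under $A\mapsto-A$. ∎

For $r=c$ and $b=1$, inequality (11) reads
$$
\mu_{(c-1)a+1}+\sum_{i=1}^{c-1}\mu_{n+1-a-i}\le0\qquad(n\ge c(a+1)). \tag{12}
$$
For classical colourings these are inequalities of Hoffman and Haemers [3, §3.6].

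Both spectral theorems of [18] are cases of (12). The case $a=0$ gives (2). For (3), note that appending zero rows and columns preserves (a), so we may assume $n\ge2c$. If $c\le g$, then (12) for $-A$ with $a=1$ gives $|\mu_n|\le(c-1)\mu_2$.

**Proof of Corollary 3.** Theorem 2 gives $\sigma(A)\le\chi_{qc}(G)\le n$. Inequality (12) with $a=0$ and $c=\sigma(A)$ gives $1+\kappa(A)\le\sigma(A)$.

By Theorem 1, the graph $G'=T(n,\sigma(A))$ has a real weighted adjacency matrix $A'$ cospectral with $A$. Applying Theorem 2 to $G'$ gives
$$
\sigma(A)=\sigma(A')\le\chi_{qc}(G')\le\chi_q(G')\le\chi(G')\le\sigma(A).\qquad∎
$$

## 5. Examples

In this section $A$ is the ordinary adjacency matrix. The graphs below are vertex- and edge-transitive, so $\vartheta(\overline G)=1+\mu_1/|\mu_n|$ by [14].

### 5.1 Kneser graphs

The Kneser graph $K(p,k)$ has the $k$-subsets of $[p]$ as vertices, with disjoint sets adjacent. It has a classical colouring with $p-2k+2$ colours. In [18] it is shown that $\chi_q=\chi$ for $k=2$, and it is asked whether this holds for all Kneser graphs. We obtain further cases, though not the general statement.

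**Proposition 9.** *For $k\ge2$ and $p\ge2k+1$,*
$$
\chi_{qc}(K(p,k))\ge\sigma(A)\ge\min\Big\{p-2k+2,\ \Big\lceil\frac p{k-1}\Big\rceil\Big\}.
$$
*In particular, $\chi_q(K(8,3))=4$, $\chi_q(K(9,3))=5$ and $\chi_q(K(10,4))=4$. The same values hold for $\chi_{qc}$.*

*Proof.* The eigenvalues of $A$ are $(-1)^j\binom{p-k-j}{k-j}$, with multiplicities $\binom pj-\binom p{j-1}$, for $0\le j\le k$ (see [14]). Put $A'=(-1)^{k-1}A$. Summing alternate multiplicities shows that:

* $A'$ has $\binom{p-1}{k-1}$ positive eigenvalues, each at least $p-2k+1$;
* $A'$ has exactly $a=\binom{p-1}{k-2}$ eigenvalues smaller than $-1$.

Let $c=\sigma(A)$, and suppose $c<p/(k-1)$. Then
$$
(c-1)a<\frac{p-k+1}{k-1}\binom{p-1}{k-2}=\binom{p-1}{k-1}.
$$
Append zero rows and columns to $A'$, if necessary, so that its order is at least $c(a+1)$. Now apply (12). The first term is at least $p-2k+1$, and each of the other $c-1$ terms is at least $-1$. Hence $c\ge p-2k+2$. ∎

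For these graphs, $\vartheta(\overline G)$ and the bound (4) both equal $p/k$, and (3) equals $(p-2)/(k-1)$. So (2)–(5) give only $3$, $4$ and $3$ in the three cases above.

For $k=3$ and every $p\ge8$, Proposition 9 gives $\lceil p/2\rceil$. This exceeds the ceilings of all of (2)–(5), and its difference from $\lceil\vartheta(\overline G)\rceil=\lceil p/3\rceil$ is unbounded.

### 5.2 A family of strongly regular graphs

The next example uses an inequality outside the family (12). Let $q$ be a prime power, and let $Q$ be an elliptic quadratic form on $\mathbb F_q^4$. In the affine polar graph $VO_4^-(q)$, distinct vectors $x,y$ are adjacent when $Q(x-y)=0$. This graph is strongly regular with $n=q^4$. Writing $g=(q^2+1)(q-1)$, its spectrum is:

| eigenvalue | $g$ | $q-1$ | $-(q^2-q+1)$ |
|---|---|---|---|
| multiplicity | $1$ | $n-1-g$ | $g$ |

For $q\ge3$, the earlier bounds are as follows.

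| bound | value | ceiling |
|---|---|---|
| $\vartheta(\overline G)$, which controls (2) and (5) | $q^3/(q^2-q+1)$ | $q+1$ |
| (3) | $q+1+1/(q-1)$ | $q+2$ |
| (4) | $q+1+1/g$ | $q+2$ |

**Proposition 10.** *For every prime power $q\ge3$, we have $\chi_{qc}(VO_4^-(q))\ge\sigma(A)\ge q+3$.*

*Proof.* Otherwise $A$ is $c$-partite with $c=q+2$. Apply (11) to $-A$ with $a=b=1$ and $r=q+1$. The position in the first term is $q+(q^4+1)/(q+2)$. It is at most $g$, because
$$
(q+2)(g-q)-(q^4+1)=q^3-2q^2-q-3>0\qquad(q\ge3).
$$
So the first term equals $q^2-q+1$. The second sum has $q$ terms, each equal to $-(q-1)$. The left side of (11) is therefore $1$, a contradiction. ∎

For $q=3$, this shows that the Brouwer–Haemers graph on 81 vertices has quantum chromatic number at least $6$.

## 6. The projective rank

As in [4, 5], we construct a positive contraction that is orthogonal to $A$ and has small trace. Here it must fix an $m$-dimensional subspace instead of a single vector.

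**Proof of Theorem 4.** Take rank-$r$ projections $p_v\in\mathbb C^{d\times d}$ with $p_vp_w=0$ on edges, and put $P=\bigoplus_vp_v$. Let $\operatorname{Tr}_d$ be the partial trace, which replaces each $d\times d$ block by its trace. Then
$$
P(A\otimes I_d)P=0,\qquad\operatorname{Tr}_dP=rI_n.
$$
Let $Z$ be the projection onto the span of orthonormal eigenvectors of $A$ for $\mu_1,\dots,\mu_m$. Let $Q$ be the projection onto the range of $P(Z\otimes I_d)$. Then $0\preceq Q\preceq P$ and $\operatorname{rank}Q\le md$. Also
$$
Q(Z\otimes I_d)=QP(Z\otimes I_d)=P(Z\otimes I_d).
$$
Put $R=\frac1r\operatorname{Tr}_dQ$. Taking partial traces gives
$$
0\preceq R\preceq I,\qquad\operatorname{tr}R\le md/r,\qquad RZ=Z.
$$
Since $Q=PQP$, we also have $\operatorname{tr}(AR)=\frac1r\operatorname{tr}((A\otimes I_d)Q)=0$.

The matrix $R'=R-Z=(I-Z)R(I-Z)$ satisfies $0\preceq R'\preceq I$ and $\operatorname{tr}R'\le(d/r-1)m$. So its diagonal entries in an orthonormal eigenbasis of $A$ lie in $[0,1]$ and sum to at most $(d/r-1)m$. Therefore
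$$
\mu_1+\dots+\mu_m=\operatorname{tr}(AZ)=-\operatorname{tr}(AR')\le\int_0^{(d/r-1)m}\beta_{\lceil y\rceil}\,dy.
$$
Letting $d/r$ tend to $\xi_f(G)$ proves (7). ∎

For $m=n^+$, the left side of (7) equals $\beta_1+\dots+\beta_{n^-}$, because $\operatorname{tr}A=0$. This forces $(\xi_f(G)-1)n^+\ge n^-$. Applying the same argument to $-A$ gives
$$
\xi_f(G)\ge1+\max\{n^+/n^-,\ n^-/n^+\}.
$$
For the graphs of Section 5.2, the right side exceeds $\lceil\vartheta(\overline G)\rceil$. So $\xi_f(G)$ cannot be replaced in Theorem 4 by $\vartheta(\overline G)$, or even by its ceiling.
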